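\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks

\newcommand{\ve}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fM}{\mathfrak M}
\DeclareMathOperator{\cond}{cond}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}[section]
\newtheorem*{MLem}{Main Lemma}
\theoremstyle{definition}
\newtheorem*{Rem}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\normalsize\bf A short proof of Pintz's explicit formula for the Goldbach and Generalized Twin Prime Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In the formula of Riemann and von Mangoldt for $\psi(x)$, the pole of $\zeta(s)$ produces the main term and each zero produces a correction. Pintz \cite[Theorem~1]{Pin1} showed that the major arcs for sums and differences of two primes obey a law of the same kind, with one term for each \emph{pair} of singularities close to the line $\sigma=1$. We give a short proof of his formula.

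The formula grew out of the study of $E(X)$, the number of even integers up to $X$ that are not sums of two primes. Fix $0<\ve_0<1$ and put
\[
S(\alpha)=\sum_{X_1<p\le X}\log p\;e(p\alpha),\qquad X_1=X^{1-\ve_0},\quad \cL=\log X,\quad e(u)=e^{2\pi iu}.
\]
For $P\le X^{4/9}$ and $Q=X/P$, let $\fM$ be the union of the disjoint arcs $|\alpha-a/q|\le 1/qQ$ with $1\le a\le q\le P$, $(a,q)=1$. For even $m$ we study
\begin{equation}
R_1(m)=\int_{\fM}S(\alpha)^2e(-m\alpha)\,d\alpha,\qquad
R_1'(m)=\int_{\fM}|S(\alpha)|^2e(-m\alpha)\,d\alpha .
\end{equation}
The expected size of $R_1(m)$ is $\fS(m)m$, where
\begin{equation}\label{sing}
\fS(m)=\frac m{\varphi(m)}\prod_{p\nmid m}\Bigl(1-\frac1{(p-1)^2}\Bigr)\asymp\frac m{\varphi(m)} .
\end{equation}

The Siegel--Walfisz theorem allows $P$ to be a power of $\cL$, which leads to $E(X)\ll_A X\cL^{-A}$. Montgomery and Vaughan \cite{MV}, building on Gallagher \cite{Gal}, took $P$ to be a small power of $X$, added a term for a possible Siegel zero, and proved $E(X)\ll X^{1-c}$. By admitting a bounded number of further zeros Pintz reached $P=X^{4/9-\ve}$, and from there $E(X)<X^{0.72}$ for large $X$ \cite{Pin2}.

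Three later works are close to our subject. Bhowmik and Grimmelt \cite{BG} survey Pintz's argument and prove a fully explicit formula for a smoothed version of the major arcs. Zhao \cite{Zha} carries the method over to sums of a prime and a square, with smooth weights. Li and Liu \cite[Proposition~4.1]{LL} (see also \cite[Theorem~C]{ACPP}) evaluate a smoothly weighted form of $R_1(m)$ for $P$ up to $X^{9/20-\ve}$, given a zero-free half-plane for all Dirichlet $L$-functions. The half-plane $\sigma>7/8$ has been obtained by OpenAI \cite{OAI}. That much deeper theorem removes all the zeros from Pintz's formula (cf.\ \cite{PA}), and the proof of Theorem~\ref{thm} below makes no use of it.

We keep Pintz's plan. Zeros far from $\sigma=1$ are removed in mean square by a density theorem of Heath-Brown \cite{Hea}, nearer zeros are removed in absolute value by a log-free density theorem \cite{Pin3}, and $P$ is found by the box principle. These two density theorems are quoted in \cite{Pin1} too, and they are all that we use beyond textbook facts. The saving comes from three changes.

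\begin{enumerate}
\item We choose $P$ at the outset, in a gap between the numbers $r(1+|\gamma|)$ attached to the exceptional zeros, where $r$ is the conductor and $\gamma$ the ordinate. We then smooth $S(\alpha)$ on a scale matched to this gap. Smoothing is a standard device, and by Parseval's identity it leaves the original integrals almost unchanged. Now all zeros beyond the gap drop out at once, and the mean square of the others is given by Plancherel's theorem. This replaces Gallagher's lemma, the averaging argument of Saffari and Vaughan, the separate treatment of the ends of the range and the classification of zeros by height in \cite[\S\S8--10]{Pin1}. The density theorems of Montgomery and Jutila used there are no longer needed.

\item We do not evaluate the generalized singular series. One weighted inequality takes the place of the exact formula and the case analysis of \cite[\S7]{Pin1}. Its weight involves only one of the two conductors. For this reason it completes the singular series and the singular integral together, and the choice of $P$ need not take pairs of zeros into account.

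\item A single integration by parts disposes of large ordinates in both problems.
\end{enumerate}

We are concerned only with the explicit formula, and not with the separate results of \cite{Pin1} on Siegel zeros.

\section{Statement of results}

For a character $\psi$ mod $q$ put $c_\psi(m)=\sum_{a=1}^q\psi(a)e(am/q)$ and $\tau(\psi)=c_\psi(1)$. Let $\chi_{0,q}$ be the principal character mod $q$. For primitive characters $\chi_i$ mod $r_i$, where $r_i=1$ is allowed, put
\begin{equation}
c(\chi_1,\chi_2,q,m)=\varphi(q)^{-2}\,c_{\chi_1\chi_2\chi_{0,q}}(-m)\,\tau(\overline\chi_1\chi_{0,q})\,\tau(\overline\chi_2\chi_{0,q})
\end{equation}
if $[r_1,r_2]\mid q$, and $c(\chi_1,\chi_2,q,m)=0$ otherwise. The corresponding coefficient for differences is
$c'(\chi_1,\chi_2,q,m)=\chi_2(-1)\,c(\chi_1,\overline\chi_2,q,m)$. Let
\begin{gather}
\fS(\chi_1,\chi_2,m)=\sum_{q\ge1}c(\chi_1,\chi_2,q,m),\qquad
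\fS'(\chi_1,\chi_2,m)=\sum_{q\ge1}c'(\chi_1,\chi_2,q,m),\\
U(\chi_1,\chi_2,m)=\max_{i=1,2}\,\max\Bigl(\frac{r_i^2}{(r_1,r_2)^2},\ \frac{r_i}{(r_i,m)},\ \cond\chi_1\chi_2\Bigr),\\
I'(\vr_1,\vr_2,m)=\sum_{\substack{k-\ell=m\\ X_1<k,\ell\le X}}k^{\vr_1-1}\ell^{\overline\vr_2-1}.
\end{gather}

A \emph{singularity} is a number $\vr=1-\delta+i\gamma$ together with a primitive character $\chi$ mod $r$, of one of two kinds. Either $\vr$ is a non-trivial zero of $L(s,\chi)$, listed with multiplicity, and $A(\vr)=-1$; or $\vr=1$, $r=1$ and $A(\vr)=1$. We write $C(\vr)=r(1+|\gamma|)$. The set of generalized exceptional singularities, and the part of it that the major arcs detect, are
\begin{equation}
\cE=\{\vr:\ r\le P,\ \delta\le H/\cL,\ |\gamma|\le\sqrt X\},\qquad
\cE_0=\{\vr\in\cE:\ C(\vr)\le P\}.
\end{equation}

\begin{Thm}\label{thm}
Fix $0<\ve<4/9$ and $H\ge1$, and let $B$ and $X$ be sufficiently large in terms of $\ve,\ve_0,H$. If $\cL^B\le P_0\le X^{4/9-\ve}$, then there is a $P\in[P_0^{1-\ve},P_0]$ such that for all even $m$ with $0<m\le X$
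\begin{align}
R_1(m)&=\sum_{\vr_1,\vr_2\in\cE}A(\vr_1)A(\vr_2)\,\fS(\chi_1,\chi_2,m)\,
\frac{\Gamma(\vr_1)\Gamma(\vr_2)}{\Gamma(\vr_1+\vr_2)}\,m^{\vr_1+\vr_2-1}\label{gold}\\
&\qquad+O_\ve\bigl(\fS(m)Xe^{-\ve H/3}\bigr),\notag\\
R_1'(m)&=\sum_{\vr_1,\vr_2\in\cE'}A(\vr_1)A(\vr_2)\,\fS'(\chi_1,\chi_2,m)\,I'(\vr_1,\vr_2,m)\label{twin}\\
&\qquad+O_\ve\bigl(\fS(m)Xe^{-\ve H/3}\bigr).\notag
\end{align}
Here $\cE'=\cE$ for $m\ge X/\cL$ and $\cE'=\cE_0$ for $m<X/\cL$.

If $m\ge X/4$ and $U\ge2$, then at the cost of a further error $O_\ve(\fS(m)XU^{-1/2}\log U)$ both sums may be restricted to the pairs with
\begin{equation}\label{trunc}
|\gamma_1|,|\gamma_2|\le U,\qquad [r_1,r_2]\le P,\qquad U(\chi_1,\chi_2,m)\le U,
\end{equation}
where for \eqref{twin} the last condition is taken with $\overline\chi_2$ in place of $\chi_2$.
\end{Thm}

That $m$ is even, that $H$ is a constant and that $P$ exceeds a power of $\cL$ are standing assumptions in \cite{Pin1} as well. Our interval for $P$ lies inside the interval $[P_0X^{-\ve},P_0]$ given there. The additional error $O(X^{1-\ve_0})$ stated there is absorbed in ours, and our implied constants do not depend on $H$.

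\begin{Rem}
The statement in \cite{Pin1} has $\cE'=\cE$ for small $m$ too, but the proof there does not give this. It arrives at a sum over $\cE_0$ (see (10.12) and (10.24) there), and the other terms of \eqref{twin} are estimated only for $X/4\le m\le X/2$ (\S12 there). For small $m$ they need not be small: a zero in $\cE\setminus\cE_0$ with $r\mid m$ and $m|\gamma|=o(X)$ would have a diagonal term asymptotic to $\fS(m)X^{1-2\delta}$. We do not obtain this case from density theorems either. It does follow from Theorem~\ref{thm} together with \cite{OAI}, since the half-plane gives $\cE=\cE_0$ as soon as $H/\cL<1/8$.
\end{Rem}

\section{Notation}

The symbols $\chi_i,r_i,\delta_i,\gamma_i$ refer to the singularity $\vr_i$, and $\Delta=\delta_1+\delta_2$. We abbreviate $c(\chi_1,\chi_2,q,m)$ to $c(q)$, and similarly for $c'$. Throughout, $m$ is even, $0<m\le X$, and $X$ is large in terms of $\ve,\ve_0,H$. Implied constants depend at most on $\ve$ unless a subscript says otherwise. Finally, $N^*(1-h,T,R)$ is the number of zeros with $\delta\le h$, $|\gamma|\le T$ of all primitive $L$-functions of conductor at most $R$.

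\section{Auxiliary results}

The first lemma is the classical evaluation of Gauss sums; see \cite[Lemmas 5.1 and 5.4]{MV}.

\begin{Lem}\label{gauss}
Let $\psi$ mod $q$ have conductor $r$, let $k\ne0$ be an integer and put $n=q/(q,k)$. If $n/r$ is a squarefree integer coprime to $r$, then $|c_\psi(k)|=\sqrt r\,\varphi(q)/\varphi(n)$. Otherwise $c_\psi(k)=0$.
\end{Lem}

For the second see \cite[\S\S15--17, 19]{Dav}.

\begin{Lem}\label{expl}
Let $\chi$ be primitive mod $r\le X$. It has $O(\log (r(|t|+2)))$ singularities with $|\gamma-t|\le1$. For $2\le u\le X$, with a number $a_\chi$ independent of $u$,
\[
\sum_{n\le u}\Lambda(n)\chi(n)=\sum_{|\gamma|\le X}A(\vr)\frac{u^\vr}{\vr}+a_\chi+O(\cL^2),
\]
where the sum runs over the singularities of $\chi$.
\end{Lem}

The two density theorems are \cite[Theorem~2]{Hea} and \cite[Corollary~1]{Pin3}.

\begin{Lem}
For $R\ge1$, $T\ge3$ and $\xi>0$ we have
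\begin{align}
N^*(1-h,T,R)&\ll_\xi (R^2T^{6/5})^{\frac{20}9h+\xi}&&(0\le h\le1/2),\label{HB}\\
N^*(1-h,T,R)&\ll_\xi\Bigl(R^{\frac{(3+\xi)(3-4h)}{4(1-4h)(1-2h)}}\,T^{\frac{3+\xi}{2(1-4h)}}\Bigr)^h&&(0\le h<1/5).\label{LF}
\end{align}
\end{Lem}

We use them in the following form.

\begin{Lem}\label{dens}
Consider only the singularities with $C(\vr)\le V:=X^{4/9-\ve/2}$. There is a $b=b(\ve)\in(0,1/5)$ such that, for all $\lambda\ge0$,
\begin{equation}\label{sums}
\sum_{\lambda/\cL\le\delta\le b}X^{-\delta}\ll e^{-\ve\lambda/3},\qquad
\sum_{\delta>b}X^{-1.99\delta}\ll X^{-b/100}.
\end{equation}
\end{Lem}

\begin{proof}
Let $N(h)$ count those with $\delta\le h$. Split the conductors $r\le V$ into $O(1)$ ranges $RX^{-\ve/4}\le r\le R$. In such a range $|\gamma|\le T:=3VX^{\ve/4}/R$, where $T\ge3$ and $RT=3X^{4/9-\ve/4}$.

If $b$ and $\xi$ are small and $h\le b$, both exponents inside the bracket in \eqref{LF} are at most $(9+\ve)/4$. Since $(4/9-\ve/4)(9+\ve)/4<1-\ve/3$, we get $N(h)\ll X^{(1-\ve/3)h}$ for $0\le h\le b$.

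Next, $R^2T^{6/5}\ll X^{8/9}$ and $\frac89\cdot\frac{20}9<1.976$. So \eqref{HB} with $\xi=b/1000$ gives $N(h)\ll X^{1.98h}$ for $b\le h\le1/2$. The same holds for larger $h$, as $N(1)\le2N(1/2)$ by the functional equation.

On cutting the range of $\delta$ into intervals of length $1/\cL$, we bound both sums by geometric series, and \eqref{sums} follows.
\end{proof}

\section{Choice of \boldmath$P$. Dissection of the smoothed sum}

By \eqref{sums} with $\lambda=0$, the number of singularities with $C(\vr)\le V$ and $\delta\le H/\cL$ is at most some integer $K=K(\ve,H)$. Put
\[
\kappa=\min\Bigl(\ve_0,\frac{\ve}{5K},\frac b{100}\Bigr),\qquad D=P_0^\kappa ,
\]
and take $B\ge(H+7)/\kappa$. Then
\begin{equation}\label{D}
\cL^{H+7}\le D\le X^{\kappa/2}.
\end{equation}
The $K+1$ intervals $(PD^{-3},PD^2]$ with $P=P_0D^{-5j}$, $0\le j\le K$, are disjoint and lie below $V$. Hence one of these values of $P$ has the property
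\begin{equation}\label{gap}
\delta\le H/\cL\quad\Longrightarrow\quad C(\vr)\le PD^{-3}\ \text{ or }\ C(\vr)>PD^2 .
\end{equation}
We fix this $P$. It satisfies $P\ge P_0^{1-\ve}$, and \eqref{gap} applied to the pole gives $P\ge D^3$. Let
\[
\cZ=\{\vr:\ r\le P,\ C(\vr)\le PD^2\},
\]
and let $\cZ(\chi)$ be the part belonging to $\chi$. Lemma~\ref{dens} applies to $\cZ$. By \eqref{gap}, the members of $\cZ$ with $\delta\le H/\cL$ are exactly those of $\cE_0$.

Choose a smooth $w:\mathbb R\to[0,1]$, supported in $[X/D,X]$ and equal to $1$ on $[2X/D,X-X/D]$, with $w^{(k)}\ll_k(D/X)^k$. Put
\begin{gather*}
S_w(\alpha)=\sum_pw(p)\log p\;e(p\alpha),\qquad
S_w(\chi,\eta)=\sum_pw(p)\chi(p)\log p\;e(p\eta),\\
T_\vr(\eta)=\int w(u)u^{\vr-1}e(u\eta)\,du .
\end{gather*}
For primitive $\chi$ mod $r$ let $g_\chi(a,q)=\chi(a)\tau(\overline\chi\chi_{0,q})/\varphi(q)$ if $r\mid q$, and $g_\chi(a,q)=0$ otherwise. The primes in the support of $w$ exceed $P$. So for $\alpha=a/q+\eta$ on the arc about $a/q$, the expansion of $e(ap/q)$ in characters gives
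\begin{equation}\label{chars}
S_w(\alpha)=\sum_\chi g_\chi(a,q)S_w(\chi,\eta).
\end{equation}
Here and below $\chi$ runs over the primitive characters of conductor at most $P$. Our approximation to $S$ on $\fM$ is
\begin{equation}
S_0(\alpha)=\sum_{\vr\in\cZ,\ \delta\le b}A(\vr)S_\vr(\alpha),\qquad S_\vr(\alpha)=g_\chi(a,q)T_\vr(\eta).
\end{equation}

\section{Main Lemma. A weighted bound for the singular series}

\begin{MLem}
Let $\chi_1,\chi_2$ be primitive, $\nu=1/\log\cL$ and $U_0=U(\chi_1,\chi_2,m)$. Then
\begin{align}
\sum_q|c(q)|\,(q/r_1)^\nu&\ll\fS(m),\label{M1}\\
\sum_q|c(q)|&\ll\fS(m)\,U_0^{-1/2}\log 2U_0 .\label{M2}
\end{align}
The same holds for $c'(q)$, with $U_0=U(\chi_1,\overline\chi_2,m)$.
\end{MLem}

\begin{proof}
It suffices to treat $c(q)$. As in \cite[\S7]{Pin1}, put
\[
q_0=[r_1,r_2],\quad \ell_i=\frac{r_i}{(r_1,r_2)},\quad \ell=\ell_1\ell_2,\quad n=\frac{q_0}{(q_0,m)},\quad r^*=\cond\chi_1\chi_2 ,
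\]
and suppose that $c(q)\ne0$, $q=q_0t$. Lemma~\ref{gauss}, applied to the two factors $\tau$, shows that $t$ is squarefree and coprime to $q_0$. Thus $q/(q,m)=nt/(t,m)$. Since $r^*\mid q_0$, the same lemma applied to the third Gauss sum gives $r^*\mid n$. As $r_1r_2=q_0^2/\ell$, we obtain
\[
|c(q)|=\frac{\sqrt{r_1r_2r^*}}{\varphi(q)\,\varphi(q/(q,m))}
\le\frac{q_0}{\varphi(q_0)}\cdot\frac n{\varphi(n)}\cdot\frac1{\sqrt{\ell n}}\cdot\frac1{\varphi(t)\,\varphi(t/(t,m))}.
\]
The sum of the last factor over these $t$, with the weight $t^\nu$, is at most
\[
\prod_p\Bigl(1+\frac{p^\nu}{(p-1)^2}\Bigr)\prod_{p\mid m,\ p\nmid q_0}\frac p{p-1}\Bigl(1+\frac{p^\nu-1}p\Bigr)
\ll\prod_{p\mid m,\ p\nmid q_0}\frac p{p-1},
\]
because $\sum_{p\mid m}(p^\nu-1)/p\ll\nu\sum_{p\le\cL}p^{-1}\log p+\cL\cdot\cL^{\nu-1}\ll1$. Every prime factor of $q_0$ divides $m$ or $n$. So by \eqref{sing}
\begin{equation}\label{M}
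\sum_tt^\nu|c(q_0t)|\ll\frac m{\varphi(m)}\Bigl(\frac n{\varphi(n)}\Bigr)^2\frac1{\sqrt{\ell n}}\ll\fS(m)\frac{\log2n}{\sqrt{\ell n}} .
\end{equation}
This gives \eqref{M1}, since $q/r_1=\ell_2t$ and $\ell_2^\nu\le\sqrt\ell$.

For \eqref{M2} we may assume that some $c(q)\ne0$, so that $r^*\mid n$. From $r_1\mid r^*r_2$ and $r_2\mid r^*r_1$ we get $\ell_i\mid r^*$, whence $\ell_i^2\le\ell n$. Also $r_i/(r_i,m)$ divides $n$. Hence $U_0\le\ell n$, and \eqref{M} gives \eqref{M2}.
\end{proof}

Since $D^\nu\ge e^H$ by \eqref{D}, the bound \eqref{M1} yields
\begin{equation}\label{tail}
\sum_q|c(q)|\ll\fS(m),\qquad \sum_{q>r_1D}|c(q)|\ll\fS(m)e^{-H}.
\end{equation}

\begin{Rem}
We do not need the sharp inequality $|\fS(\chi_1,\chi_2,m)|\le\fS(m)$ of \cite{Pin1}, but applications do. It follows from the usual reading of a singular series as a local density. If $q_0\mid N$, then detecting the congruence by additive characters gives
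\[
\frac N{\varphi(N)^2}\sum_{\substack{x,y\bmod N,\ (xy,N)=1\\ x+y\equiv m\ (N)}}\overline\chi_1(x)\overline\chi_2(y)=\sum_{q\mid N}c(q).
\]
The left side is largest in modulus when both characters are trivial. Now let $N=k!\to\infty$.
\end{Rem}

\section{Removal of the zeros far from \boldmath$\sigma=1$}

Our goal in this section is
\begin{equation}\label{L2}
\int_{\fM}|S-S_0|^2\,d\alpha\ll X\cL^4/D .
\end{equation}
As $X_1\le X/D$, the coefficients of $S$ and $S_w$ differ at $O(X/D)$ integers only. So $\int_0^1|S-S_w|^2\ll X\cL^2/D$, and we may work with $S_w$. By \eqref{chars} we have $S_w-S_0=\sum_\chi g_\chi F_\chi$, where
\[
F_\chi(\eta)=S_w(\chi,\eta)-\sum_{\vr\in\cZ(\chi),\ \delta\le b}A(\vr)T_\vr(\eta).
\]
Orthogonality of the characters mod $q$ and Lemma~\ref{gauss} give
\begin{align}
\int_{\fM}|S_w-S_0|^2\,d\alpha
&\le\sum_\chi\sum_{q\le P,\ r\mid q}\frac r{\varphi(q)}\int_{|\eta|\le1/qQ}|F_\chi|^2\,d\eta\label{orth}\\
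&\ll\cL^2\sum_\chi\int_{|\eta|\le1/rQ}|F_\chi|^2\,d\eta .\notag
\end{align}

Fix $\chi$ and $|\eta|\le1/rQ$, so that $X|\eta|\le P/r$. Put $f(u)=w(u)e(u\eta)$; then $\int|f'|\ll P$. Higher prime powers contribute $O(\sqrt X)$ to $\sum\Lambda(n)\chi(n)f(n)$. So partial summation in Lemma~\ref{expl} gives
\[
S_w(\chi,\eta)=\sum_{|\gamma|\le X}A(\vr)T_\vr(\eta)+O(\sqrt X).
\]
If $\vr\notin\cZ$, then $C(\vr)>PD^2$ and in particular $|\gamma|\ge1$. Since $(u\frac d{du})^kf\ll_k(DP/r)^k$, repeated integration by parts shows that for $k\ge2$
\[
T_\vr(\eta)=(-\vr)^{-k}\int u^{\vr-1}\Bigl(u\frac d{du}\Bigr)^kf(u)\,du
\ll_kX\Bigl(\frac{DP}{C(\vr)}\Bigr)^k\le\frac{XP^2D^{4-k}}{\gamma^2}.
\]
Fix $k\ge6+4/\kappa$. As $\sum_{|\gamma|\ge1}\gamma^{-2}\ll\cL$, these zeros contribute $O_k(XP^{-2}\cL D^{-2})$ in all, which is at most $XP^{-2}$ for large $X$. Therefore
\begin{equation}\label{F}
F_\chi(\eta)=-\sum_{\vr\in\cZ(\chi),\ \delta>b}T_\vr(\eta)+O(\sqrt X+XP^{-2}).
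\end{equation}

The intervals in the last line of \eqref{orth} have total length at most $2P^2/X$. So the error term of \eqref{F} contributes $\ll P^2+XP^{-2}\ll X/D$ to the sum over $\chi$ there. For the zeros in \eqref{F}, Plancherel's theorem gives
\begin{align*}
\int_{\mathbb R}\Bigl|\sum_\vr T_\vr(\eta)\Bigr|^2d\eta
&\le\int_{X/D}^X\Bigl|\sum_\vr u^{\vr-1}\Bigr|^2du\\
&\ll X\sum_{\vr_1,\vr_2}\frac{(X/D)^{-\delta_1-\delta_2}}{1+|\gamma_1-\gamma_2|}
\ll X\cL^2\sum_\vr(X/D)^{-2\delta}.
\end{align*}
In the last step we used $2xy\le x^2+y^2$ and the zero count of Lemma~\ref{expl}. Now $(X/D)^2\ge X^{1.99}$. So by \eqref{sums} the sum of this over $\chi$ is $\ll X^{1-b/100}\cL^2\le X\cL^2/D$. This proves \eqref{L2}.

We have $D\ge\cL^7$ and $\int_0^1|S|^2\ll X\cL$. Hence \eqref{L2} and the Cauchy--Schwarz inequality show that replacing $S$ by $S_0$ changes $R_1(m)$ and $R_1'(m)$ by $O(X/\cL)$. This error is admissible in Theorem~\ref{thm}.

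\section{Removal of the remaining non-exceptional zeros}

We multiply out $S_0^2$ and $|S_0|^2$. Apart from the sign $A(\vr_1)A(\vr_2)$, a pair of singularities contributes to $R_1(m)$ the amount
\begin{equation}\label{G}
G=\int_{\fM}S_{\vr_1}S_{\vr_2}\,e(-m\alpha)\,d\alpha
=\sum_{q\le P}c(q)\int_{|\eta|\le1/qQ}T_{\vr_1}T_{\vr_2}\,e(-m\eta)\,d\eta .
\end{equation}
Its contribution $G'$ to $R_1'(m)$ is the same with $c'(q)$ and $\overline{T_{\vr_2}}$ in place of $c(q)$ and $T_{\vr_2}$. For $\delta\le b$, Plancherel's theorem gives
\begin{equation}\label{T2}
\int_{\mathbb R}|T_\vr|^2\,d\eta\le\int_0^Xu^{-2\delta}\,du\le2X^{1-2\delta}.
\end{equation}
So by \eqref{tail} and the Cauchy--Schwarz inequality
\[
G,\ G'\ll W:=\fS(m)X^{1-\delta_1-\delta_2}.
\]
Apply \eqref{sums} with $\lambda=H$ to one singularity and with $\lambda=0$ to the other. It follows that the pairs with a member outside $\cE_0$ contribute $O(\fS(m)Xe^{-\ve H/3})$ in all. In the same way
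\begin{equation}\label{W}
\sum_{\vr_1,\vr_2\in\cE_0}W\ll\fS(m)X .
\end{equation}
It is therefore enough to evaluate each remaining pair with an error $O(We^{-H})$. An error $O(\fS(m)X/D)$ is of this size, since $X^\Delta\le e^{2H}$ and $D\ge e^{3H}$.

\section{Contribution of the generalized exceptional zeros}

For $\vr_1,\vr_2\in\cE$ put
\begin{align*}
J&=\int_0^mu^{\vr_1-1}(m-u)^{\vr_2-1}\,du=\frac{\Gamma(\vr_1)\Gamma(\vr_2)}{\Gamma(\vr_1+\vr_2)}\,m^{\vr_1+\vr_2-1},\\
J'&=\int_m^Xu^{\vr_1-1}(u-m)^{\overline\vr_2-1}\,du .
\end{align*}
If $\Omega\subset[0,X]$ has measure at most $h$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{triv}
\int_\Omega u^{-\delta_1}|u-m|^{-\delta_2}\,du\ll h^{1-\Delta}.
\end{equation}
For $u\ge m+X_1$ the integrand of $J'$ has modulus at most $1$ and derivative $O(\sqrt X/(u-m))$. Comparing the sum $I'$ with the integral, we get
\begin{equation}\label{IJ}
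I'(\vr_1,\vr_2,m)=J'+O(X_1+\sqrt X\cL)=J'+O(X/D).
\end{equation}

Now let $\vr_1,\vr_2\in\cE_0$. By \eqref{gap} we have $C(\vr_1)\le PD^{-3}$, and in particular $r_1D\le P$. In \eqref{G} we extend the sum to all $q$ and each integral to $\mathbb R$. The resulting error is at most
\[
\sum_{q>r_1D}|c(q)|\int_{\mathbb R}|T_{\vr_1}T_{\vr_2}|\,d\eta
+\sum_{q\le r_1D}|c(q)|\int_{|\eta|>1/qQ}|T_{\vr_1}T_{\vr_2}|\,d\eta .
\]
The first sum is $O(We^{-H})$ by \eqref{tail} and \eqref{T2}. For the second, note that $(w(u)u^{\vr_1-1})'\ll(1+|\gamma_1|)D/X$. Plancherel's theorem for this derivative gives, when $q\le r_1D$,
\[
\int_{|\eta|>1/qQ}|T_{\vr_1}|^2\,d\eta\le(qQ)^2\int_{\mathbb R}|\eta T_{\vr_1}|^2\,d\eta
\ll X\Bigl(\frac{D^2C(\vr_1)}P\Bigr)^2\le\frac X{D^2}.
\]
So the second sum is $O(\fS(m)X/D)$. By Fourier inversion the completed integral is
\[
\int_0^m w(u)w(m-u)\,u^{\vr_1-1}(m-u)^{\vr_2-1}\,du=J+O(X/D),
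\]
where we applied \eqref{triv} to the set on which the weight is not $1$. For $G'$ the same steps lead to the integral $J'$ with the weight $w(u)w(u-m)$. Thus
\begin{equation}
G=\fS(\chi_1,\chi_2,m)J+O(We^{-H}),\qquad G'=\fS'(\chi_1,\chi_2,m)J'+O(We^{-H}).
\end{equation}
By \eqref{W} and \eqref{IJ}, this proves \eqref{gold} and \eqref{twin} for all even $m\le X$, with both sums taken over $\cE_0$.

\section{Conclusion}

It remains to change the range of summation.

\begin{Lem}\label{osc}
Let $\vr_1,\vr_2\in\cE$, $M=\max(|\vr_1|,|\vr_2|)$ and $y=(X/mM)^{1/2}$. Then $J,\,J'\ll(Xy)^{1-\Delta}$.
\end{Lem}

\begin{proof}
By \eqref{triv} we may assume $y<1/2$. Let $s=\vr_2$ for $J$ and $s=\overline\vr_2$ for $J'$. In both cases the integrand is $\Phi'(u)/z(u)$, where
\[
\Phi(u)=u^{\vr_1}|u-m|^{s-1}(u-m),\qquad z(u)=\vr_1(u-m)+su .
\]
Let $\Omega$ be the interval of those $u\in[0,X]$ with $|z(u)|<ymM=X/y$. The linear function $z$ has modulus $mM$ at $0$ or at $m$. So if $\Omega$ is not empty, then $|z'|\ge mM/2X$, and $\Omega$ has length at most $4Xy$. By \eqref{triv} it contributes $O((Xy)^{1-\Delta})$.

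On the remaining intervals, at most two in number, we integrate by parts. There $|\Phi|\le X^{2-\Delta}$ and $1/|z|\le y/X$. Since $z$ moves along a line, we also have
\[
\int\frac{|z'|}{|z|^2}\,du\le\int_{\mathbb R}\frac{dv}{\max(|v|,X/y)^2}=\frac{4y}X .
\]
So these intervals contribute $\ll X^{1-\Delta}y\le(Xy)^{1-\Delta}$.
\end{proof}

Consider a pair from $\cE$ with a member outside $\cE_0$. By \eqref{gap} it has $M\ge D^2-1$. If $m\ge X/\cL$, then $y\le1/\cL$, and Lemma~\ref{osc} gives $J,J'\ll X/\cL$. If $m<X/\cL$, then $J\ll X/\cL$ by \eqref{triv}. By \eqref{tail} and \eqref{IJ}, each such term of \eqref{gold} or \eqref{twin} is therefore $O(\fS(m)X/\cL)$. By \eqref{LF} we have $|\cE|\ll e^{3H}$, so for large $X$ we may insert or delete any of these terms. This proves \eqref{gold} and \eqref{twin}.

Finally let $m\ge X/4$. We have only to estimate the terms with $\vr_1,\vr_2\in\cE_0$ that violate \eqref{trunc}, and by \eqref{IJ} we may replace $I'$ by $J'$ in them. Recall from \eqref{triv} that $J,J'\ll X^{1-\Delta}$.
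\begin{itemize}
\item If the third condition fails, the term is $\ll WU^{-1/2}\log U$ by \eqref{M2}.
\item If $[r_1,r_2]>P$, the singular series contains only moduli $q>r_1D$. The term is then $\ll We^{-H}$ by \eqref{tail}.
\item If some $|\gamma_i|>U$, then $y\le2U^{-1/2}$. We have $y^{1-\Delta}\le e^{H\Delta}\max(y,e^{-H})$ and $H\Delta\le2H^2/\cL\le1$. So the term is $\ll W(U^{-1/2}+e^{-H})$ by Lemma~\ref{osc} and \eqref{tail}.
\end{itemize}
Summing these bounds by \eqref{W} completes the proof of Theorem~\ref{thm}. \qed

\end{document}
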